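\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathcal{N}_1}
\newcommand{\Nu}{\mathcal{N}^1}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{nr}[thm]{}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}
\title[Divisors in canonical Fano varieties]{On the Picard number of divisors in Fano varieties with canonical singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a Fano variety with canonical singularities, not necessarily Gorenstein, and let $d(X)$ be the number of divisors over $X$ whose discrepancy lies strictly between $0$ and $1$. We prove that $\rho_X-\rho_D\le 8+3d(X)$ for every $\Q$-Cartier prime divisor $D\subset X$. A term linear in $d(X)$ is necessary, even for $\Q$-factorial terminal varieties. If $d(X)=0$ and $\rho_X-\rho_D\ge4$, then $X$ is a finite quotient of a product with a Del Pezzo surface.

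\noindent It follows that $\rho_X\le 10+4d(X)$ when $X$ is a $\Q$-factorial threefold.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a Fano variety and $D\subset X$ a prime divisor. The curves lying in $D$ span a subspace $\N(D,X)$ of the space $\N(X)$ of numerical classes of one-cycles, and $\rho_X-\rho_D\le\codim\N(D,X)$. We look for bounds on this codimension which do not involve the dimension of $X$.

For smooth $X$, Casagrande \cite{cas12} proved that $\codim\N(D,X)\le8$, and that $X$ has a Del Pezzo surface as a factor when the codimension is at least $4$. The values $3$ and $2$ are studied in \cite{crs,cas26}. The closest earlier result in the singular case is due to Della Noce.

\begin{thm}[\cite{dn}]\label{old}
Let $X$ be a $\Q$-factorial Gorenstein canonical Fano variety whose non-terminal locus is finite, and let $D\subset X$ be a prime divisor. Then $c:=\codim\N(D,X)\le 8$. If $c\ge4$, then $X$ is a finite cover of a product $S\times Y$, where $S$ is a surface with quotient singularities, $Y$ has rational singularities, $c+1\le\rho_S\le9$, and $\rho_X=\rho_S+\rho_Y$.
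\end{thm}

Montero \cite{mon} studies divisors of Picard number one under the same hypotheses. The Gorenstein assumption is essential to these arguments, which use that every curve has anticanonical degree at least one.

We treat arbitrary canonical singularities. Writing $a(v,X)$ for the discrepancy of a divisorial valuation $v$, set
\[
d(X):=\#\{v \mid 0<a(v,X)<1\}.
\]
This is Shokurov's \emph{difficulty} \cite{sho} of a terminalization of $X$. It is finite, because all these valuations appear on any resolution. It vanishes when $X$ is Gorenstein, and for many other singularities, such as $\mathbb{C}^5/\pm1$. Our main result is the following.

\begin{thm}\label{main}
Let $X$ be a Fano variety of dimension $n\ge2$ with canonical singularities, let $D\subset X$ be a $\Q$-Cartier prime divisor, and set $c:=\codim\N(D,X)$. Then
\[
\rho_X-\rho_D\le c\le 8+3\,d(X).
\]
Moreover:
\begin{enumerate}
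\item if $c\ge 3+3d(X)$, then a small modification of a terminalization of $X$ has a contraction whose general fiber is a smooth weak Del Pezzo surface $F$ with $\rho_F\ge c+1-3d(X)$;
\item if $d(X)=0$ and $c\ge4$, then $X\cong(S\times Y)/G$, where $S$ is a Del Pezzo surface with Du Val singularities, $Y$ is a canonical Fano variety, and $G$ is a finite group acting diagonally. Thus $X\to S/G\times Y/G$ is finite. We have $c+1\le\rho_{S/G}\le9$ and $\rho_X=\rho_{S/G}+\rho_{Y/G}$.
\end{enumerate}
\end{thm}

The case $d(X)=0$ contains Theorem \ref{old}. The linear growth in $d(X)$ is the correct one. For every $d\ge1$, Example \ref{ex1} gives a $\Q$-factorial terminal Fano variety with $d(X)=d$ and $c\ge d$, all of whose exceptional divisors have discrepancy at least $d/(d+1)$. So discrepancies $\ge1$ force $c\le8$, while discrepancies $\ge1-\varepsilon$ give no bound at all. We do not determine the best coefficient of $d(X)$, which lies between $1$ and $3$. The assumption that $D$ is $\Q$-Cartier cannot be dropped (Example \ref{ex2}).

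In dimension three we get a bound on the Picard number.

\begin{thm}\label{dim3}
Every $\Q$-factorial Fano threefold $X$ with canonical singularities satisfies $\rho_X\le10+4\,d(X)$.
\end{thm}

For isolated Gorenstein singularities this is proved in \cite{dn}. In the non-Gorenstein case, Nikulin \cite{nik} bounds $\rho_X$ under restrictions on the contractions of $X$, and Liu \cite{liu} gives a bound which is cubic in the Cartier index and proportional to $c_1(X)\cdot c_2(X)$.

As in \cite{cas12,dn}, we start from a Mori program for $-D$, and we follow discrepancies through flips as in \cite{sho} and \cite[\S1]{dn}. Here, however, the program need not produce disjoint ruled divisors. We keep from it a single subvariety $Z$ of codimension two, and we vary the birational model while leaving the polarization of $Z$ unchanged. The obstructions to doing so lie over points of codimension three.

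Section 1 bounds the relative Picard number over such a point. In Section 2 we construct $Z$ and choose the model. Section 3 contains the proof of Theorem \ref{main}, and Section 4 contains the proof of Theorem \ref{dim3} and the examples.

\medskip
\noindent\textbf{Notation and terminology}
\medskip

\noindent The ground field is $\mathbb{C}$, and we follow \cite{km}. Divisors and the space $\Nu(X)$ of their numerical classes have rational coefficients. A prime divisor of $X$ has discrepancy $0$.

\noindent A class is \emph{trivial on} a set $V$ if it has degree zero on all complete curves in $V$. The \emph{rank on $V$} of a space $N$ of classes is the codimension in $N$ of the classes trivial on $V$.

\noindent If $Z\subset U$ is a subvariety of codimension two and $U$ is smooth at its generic point, then $v_Z$ is the order of vanishing along $Z$. Thus $a(v_Z,U)=1$.

\noindent A \emph{birational contraction} is a birational map of normal projective varieties whose inverse contracts no divisor.

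\noindent A $\Q$-factorial canonical projective variety with $-K$ nef and big is a Mori dream space \cite[Corollary 1.3.2]{bchm}. We use the properties of these spaces given in \cite[Proposition 1.11]{hk}. In particular, if $-K$ is nef, absolutely or over a base, we can run a Mori program for any divisor $G$ \emph{with scaling of $-K$}. The ray $R$ of each step satisfies $G\cdot R<0$ and $(-K+tG)\cdot R=0$, where $-K+tG$ is nef and $t\ge0$ does not decrease along the program. The steps with $t=0$ are crepant and take place over the anticanonical model. The others are $K$-negative.

\section{A result on birational morphisms in codimension three}

The following three statements are local on the base of the contraction.

\begin{rmk}\label{use}
Let $U\dashrightarrow U'$ be a $K$-negative divisorial contraction or flip, with $U$ canonical. Let $Z\subset U'$ be a subvariety of codimension two at whose generic point the inverse map is not an isomorphism. By \cite[Lemma 3.38]{km}, the discrepancy of every valuation centered at $Z$ increases strictly. So $U'$ is terminal, hence smooth, at the generic point of $Z$, and
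\[
0\le a(v_Z,U)<1=a(v_Z,U').
\]
We say that the step \emph{uses} $v_Z$. In a Mori program with scaling of $-K$ discrepancies never decrease, so no valuation is used twice.
\end{rmk}

\begin{lem}\label{restr}
Let $U\dashrightarrow U'$ be a flip of $\Q$-factorial varieties over a base $Y$, whose flipped locus has codimension at least three. Let $V\subset U$ be a prime divisor and $B$ a divisor of degree zero on the curves of $V$ contracted in $Y$. Then the same holds for the transforms $V'$ and $B'$.
\end{lem}

\begin{proof}
Let $\hat V$ be the normalization of the transform of $V$ in the graph of the flip, and let $q$ be the morphism from $\hat V$ to the normalization of $V'$. The difference of the pull-backs of $B$ and $B'$ to the graph is supported over the flipped locus. Hence it restricts to a $q$-exceptional divisor on $\hat V$. This divisor is trivial on the fibers of $q$, so it is zero by the negativity lemma \cite[Lemma 3.39]{km}.
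\end{proof}

\begin{lem}\label{special}
Let $U$ be $\Q$-factorial and canonical, and let $\varphi:U\to T$ be the birational contraction of a $K$-negative extremal ray $R$. Let $V$ be a prime divisor with $V\cdot R>0$ on which $\varphi$ is finite. Then the corresponding step $U\dashrightarrow U'$ uses a valuation $v_Z$ with $Z$ contained in the transform $V'$ of $V$.
\end{lem}

\begin{proof}
The fibers of $\varphi$ have dimension at most one, and the non-trivial ones meet $V$. If $\varphi$ is divisorial, take for $Z$ the image of the exceptional divisor. Otherwise $V'$ is negative on the flipped curves, so it contains the flipped locus. If this locus had codimension at least three, Lemma \ref{restr} with $Y=T$ and $B=K_U$ would show that $K_{U'}$ is trivial on the flipped curves, which is false.
\end{proof}

We also need a standard fact from adjunction theory.

\begin{lem}\label{surf}
Let $A$ be an ample Cartier divisor on a normal projective surface $S$, with minimal resolution $\tilde S$. If $K_{\tilde S}+A$ is not nef, then $\rho_S\le2$. If $\rho_S=2$ and $(K_S+A)\cdot A<0$, then $S$ is a Hirzebruch surface, $A^2\ge2$, and every curve $\ell$ with $A\cdot\ell=1$ has $\ell^2\le0$.
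\end{lem}

\begin{proof}
There is a $K_{\tilde S}$-negative extremal ray on which $K_{\tilde S}+A$ is negative. It is not spanned by a $(-1)$-curve, since these have positive $A$-degree. So $\tilde S$ is $\PP^2$, or a $\PP^1$-bundle with fibers of $A$-degree one. In the second case $(K_S+A)\cdot A=2g-2$, where $g$ is the genus of the base. On a Hirzebruch surface an ample divisor has square at least two, and a curve of degree one is a fiber or a minimal section.
\end{proof}

Let $W$ be a Mori dream space with terminal singularities, and $\pi:W\to Y$ a birational morphism onto a normal projective variety, with $-K_W$ nef over $Y$. Let $y\in Y$ be a scheme point with fiber $\Phi$. A class $B$ trivial on $\Phi$ is a pull-back over a neighborhood of $y$. Indeed, the Mori programs for $B$ and $-B$ over $Y$ do not touch $\Phi$, so $B$ is numerically trivial over such a neighborhood, and the base point free theorem applies. In the same way, a class trivial on the $K_W$-trivial curves of $\Phi$ is, over a neighborhood of $y$, pulled back from the relative anticanonical model $\bar W\to Y$.

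\begin{thm}\label{local}
In this setting, suppose that $y$ has codimension three. Let $Z\ni y$ be a subvariety of codimension two, and $f$ a curve in a general fiber over $Z$ with $-K_W\cdot f=1$. Let $N\subseteq\Nu(W)$ be a subspace containing $K_W$, whose elements are trivial on the $K_W$-trivial curves of $\Phi$. Let $d_y$ be the number of valuations $v$ centered at $y$ with $0<a(v,W)<1$. Then:
\begin{enumerate}
\item the rank of $N$ on $\Phi$ is at most $2+2d_y$;
\item suppose that $d_y=0$, and let $G$ be an effective divisor with class in $N$ and $G\cdot f>0$. Then every class in $N$ which is trivial on $f$ and on $\Supp G$ is trivial on $\Phi$.
\end{enumerate}
\end{thm}

\begin{proof}
Consider the $\pi$-exceptional prime divisors meeting $\Phi$. There is at least one, swept out by the curves $f$. Order them by setting $E\le E'$ if $\ord_E\le\ord_{E'}$ on $\OO_{Y,y}$, and let $E$ be a maximal one. We run Mori programs over $Y$ for $-E$ and for $E$, with scaling of $-K_W$, ignoring the steps which are isomorphisms over $y$. The classes of $N$ are trivial on the remaining crepant steps, since these take place over $\bar W$. Statement (1) follows from the next two paragraphs.

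\begin{nr}\label{minus}
\textbf{The classes of $N$ trivial on $E\cap\Phi$ have rank at most $d_y$ on $\Phi$.}
Run the program for $-E$, which does not contract $E$. Start with the space of these classes, and at each step pass to the subspace trivial on the contracted ray. Its elements descend to the next model, and remain trivial on the part of $E$ over $y$. At the end $-E$ is nef over $Y$, so $E$ contains the whole fiber over $y$. Hence the surviving classes are trivial on $\Phi$.

If the dimension drops at some step, the contraction is finite on $E$ over a neighborhood of $y$. By Lemma \ref{special} the step uses a valuation $v=v_{Z'}$, where $Z'$ lies in the transform of $E$ and its image in $Y$ contains $y$. Then $v\ge\ord_E$ on $\OO_{Y,y}$ and $v\ne\ord_E$. By maximality of $E$, the valuation $v$ is not a divisor of $W$. Since $W$ is terminal, $0<a(v,W)<1$, and the center of $v$ on $W$ has codimension at least three. So $v$ is centered at $y$, and there are at most $d_y$ such steps.
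\end{nr}

\begin{nr}\label{plus}
\textbf{The rank of $N$ on $E\cap\Phi$ is at most $d_y+2$.}
The program for $E$ consists of flops and flips, followed by the contraction of $E$. Each $K$-negative flip creates a curve over $y$, that is, a subvariety of codimension two. The valuation it uses is exceptional over $W$ and centered at $y$, so there are at most $d_y$ such flips. After imposing $d_y+1$ linear conditions, the classes of $N$ descend to the last model. There the image of $E$ is irreducible of codimension at least two, so its fiber over $y$ is finite or an irreducible curve. One more condition makes a class trivial on this fiber, and hence on $E\cap\Phi$.
\end{nr}

\begin{nr}\textbf{Proof of (2).}
A terminal threefold point of index $r>1$ has a divisor of discrepancy $1/r$ \cite{kaw93}. So $W$ and $\bar W$ are Gorenstein over a neighborhood of $y$. We replace $W$ by $\bar W$, cut by $\dim Y-3$ general hyperplanes of $Y$, and shrink $Y$. Now $W$ is a Gorenstein canonical threefold, $y$ is a closed point, and $A:=-K_W$ is $\pi$-ample. The curve $f$ specializes to a curve of $A$-degree one in $\Phi$.

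Call two curves \emph{proportional} if they define proportional linear forms on $N$. If some curve in $\Supp G\cap\Phi$ is not proportional to $f$, then (2) follows from (1). Assume that there is no such curve. It is enough to show that every curve in $\Phi$ is proportional to $f$.

We describe $\Phi$ by the slicing method of \cite{aw93,aw98}. Since $\pi$ is birational and $\dim\Phi\le2$, the divisor $A$ is free over $Y$ by \cite[Theorem 5.1]{aw93}. Let $H\in|A|$ be general. We have $R^i\pi_*\OO_W=R^i\pi_*\omega_W=0$ for $i>0$, so $\OO_Y\to\pi_*\OO_H$ is onto and $R^1\pi_*\OO_H=0$. Therefore $H\cap\Phi$ is connected, and every reduced curve $C\subseteq H\cap\Phi$ has $H^1(\OO_C)=0$.

If $\Phi$ has a one-dimensional component, then $H\cap\Phi$ has an isolated point, so $\Phi$ is irreducible and we are done. Otherwise $H$ cuts each component of $\Phi$ in a smooth rational curve, and these curves form a tree. So the components of $\Phi$ are connected to one another through curves of $A$-degree one.

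It remains to prove the following: if a component $S$ contains a curve $\ell$ of degree one proportional to $f$, then $N$ has rank one on $S$. Suppose that the rank is two. The preimage of $H$ in the normalization $S^\nu$ is a smooth curve which maps isomorphically onto $(H\cap S)_{\rm red}\cong\PP^1$. Hence a curve $\ell'\subset S^\nu$ over $\ell$ has degree one. By Lemma \ref{surf}, $S^\nu$ is a Hirzebruch surface and $\ell'^2\le0$. Moreover $N$ surjects onto $\Nu(S^\nu)$. By our assumption $S\not\subset\Supp G$, and all components of $G|_{S^\nu}$ are numerically positive multiples of $\ell'$. Thus $G\cdot\ell'\le0$, which contradicts $G\cdot f>0$.
\end{nr}
\end{proof}

\section{Preliminary results}

In this section $X$ and $D$ are as in Theorem \ref{main}, with $n\ge3$. We set $d:=d(X)$ and
\[
\K:=\{B\in\Nu(X)\mid B\text{ is trivial on }D\},
\]
so that $\dim\K=c$.

\subsection{Terminal models of a Fano variety}

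Fix a small $\Q$-factorialization $X'\to X$ and a $\Q$-factorial terminalization $\tilde X\to X'$ \cite[Corollary 1.4.3]{bchm}. A \emph{terminal model} is a small $\Q$-factorial modification $W$ of $\tilde X$. Its prime divisors are the valuations with $a(v,X)=0$. Every rational contraction of $X'$ becomes a morphism on some terminal model. Since $-K_W$ is movable, after further flips we may assume that $-K_W$ is nef over the target.

For a divisor $B$ on $X$ or $X'$, let $B_W$ be the transform of its pull-back to $\tilde X$. Let $\Sigma\subset W$ be the indeterminacy locus of $W\dashrightarrow X$.

\begin{lem}\label{model}
A terminal model $W$ has terminal singularities, and $b:=d-d(W)\ge0$. Moreover:
\begin{enumerate}
\item a curve $C\not\subset\Sigma$ has $-K_W\cdot C\ge0$; if equality holds, then $C$ is contracted in $X$ and $B_W\cdot C=0$ for all $B\in\Nu(X)$;
\item $\Sigma$ has at most $b$ components of codimension two;
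\item $\K_W:=\{B\in\K\mid B_W\text{ is trivial on }\Supp D_W\}$ has codimension at most $b$ in $\K$;
\item if $W\to Y$ is a birational morphism and $Z\subset Y$ has codimension two, then the general fiber over $Z$, viewed in a general surface section, contains only $(-2)$-curves and at most one $(-1)$-curve;
\item a two-dimensional general fiber $F$ of a contraction of $W$ is a smooth weak Del Pezzo surface, so $\rho_F\le9$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $p$ and $q$ be the maps from a common resolution to $X$ and $W$. By the negativity lemma, $q^*(-K_W)=p^*(-K_X)+\Delta$, where $\Delta\ge0$ is $q$-exceptional and its support is a union of fibers of $q$. Since $-K_X$ is ample, this support is $q^{-1}(\Sigma)$. So $a(v,W)\ge a(v,X)$ for all $v$, with strict inequality when $v$ is centered in $\Sigma$. Hence $W$ is terminal, and
\[
b=\#\{v\mid 0<a(v,X)<1\le a(v,W)\}.
\]
This gives (2). It also gives (1), because a $K_W$-trivial curve not contained in $\Sigma$ is disjoint from $\Sigma$.

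For (3), reach $W$ from $\tilde X$ by a Mori program, with scaling of $-K$, for the transform of an ample divisor of $W$. It consists of flops over $X$ followed by $K$-negative flips. Triviality on the support of the transform of $D$ is preserved by the flops. By Lemma \ref{restr} it is preserved by the flips whose flipped locus has codimension at least three. By Remark \ref{use} there are at most $b$ other flips, and at each of them we pass to the classes trivial on the ray.

In (4) the surface section is smooth, and the curves of the fiber sweep out divisors. By (1) they are $(-1)$- or $(-2)$-curves. A chain of $(-2)$-curves with a $(-1)$-curve at each end is not negative definite, which proves (4). In (5), $F\cap\Sigma$ is finite, so $-K_F$ is nef by (1). It is big because $-K_W$ is big.
\end{proof}

\subsection{A subvariety of codimension two}

\begin{lem}\label{Z}
Suppose that $c\ge d+2$. Then there are a birational contraction $X'\dashrightarrow Y_0$ and a subvariety $Z\subset Y_0$ of codimension two, contained in the transform of $D$, with the following property. Let $X'\dashrightarrow Y$ be a birational contraction such that $Y_0\dashrightarrow Y$ is an isomorphism at the generic point of $Z$, and let $\pi:W\to Y$ be a terminal model. Then the general fiber over $Z$ contains a $(-1)$-curve $f$, and $D_W\cdot f>0$.
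\end{lem}

\begin{proof}
Following \cite{cas12}, run a Mori program for $-D$ on $X'$ with scaling of $-K$. All steps are $K$-negative, and the last one is of fiber type. At each step pass to the subspace of $\K$ trivial on the ray. The transform of $D$ surjects onto the base of the last contraction, so only the zero class survives. Thus the dimension drops at $d+1$ or more birational steps.

Each of these contractions is finite on the transform of $D$, and uses a valuation $v_Z$ as in Lemma \ref{special}. These valuations are distinct and satisfy $0\le a(v_Z,X)<1$. So $a(v_Z,X)=0$ for one of them. Let $Y_0$ be the output of that step and $t>0$ its scaling parameter.

The variety $Y$ is smooth at the generic point of $Z$, and $v_Z$ is a divisor of $W$. So the fiber contains a $(-1)$-curve $f$. Since $-K-tD$ is nonpositive on the steps leading to $Y_0$, over the generic point of $Z$ we have
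\[
-K_W-tD_W=\pi^*(-K_Y-tD_Y)+P,
\]
with $P$ effective and exceptional. By Lemma \ref{model}(1) and (4), $P$ is trivial on the other curves of the fiber. The negativity lemma then gives $P\cdot f\le0$, that is, $tD_W\cdot f\ge1$.
\end{proof}

We call the varieties $Y$ of Lemma \ref{Z} \emph{admissible}. There are finitely many of them. We still write $Z$ for the transform of $Z$ in $Y$, and we call its scheme points of codimension at most one in $Z$ the \emph{relevant points}. Let $\mathcal D(Y)$ be the set of valuations of $\mathbb C(Z)$ given by the prime divisors of the normalization of $Z\subset Y$.

Let $B$ be a divisor on $X'$, with push-forward $B_Y$. We say that $B$ \emph{descends at} $y\in Y$ if $B_Y$ is $\Q$-Cartier at $y$ and $\ord_EB_Y=\ord_EB$ for every prime divisor $E\subset X'$ whose center on $Y$ contains $y$. This condition is open in $y$ and depends only on the class of $B$. Let $V(Y)\subseteq\Nu(X')$ be the space of classes $B$ for which there is an open set $\Omega\subseteq Y$, containing the relevant points, such that $B$ descends on $\Omega$ and $B_Y$ is trivial on $Z\cap\Omega$.

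If $B\in V(Y)$ and $B_Y$ is $\Q$-Cartier on $Y$, then $B_Y$ is trivial on $Z$. Indeed, it has degree zero on all general complete intersection curves of $Z$, and the Hodge index theorem applies.

\begin{pro}\label{choice}
There is an admissible $Y$ for which either $V(Y)=0$, or the following holds. There is a contraction of fiber type $Y\to T$, finite on $Z$, such that for every terminal model $W\to Y$ the space $V(Y)$ injects into $\Nu(F)$, where $F$ is a general fiber of $W\to T$.
\end{pro}

\begin{proof}
Let $Y$ be admissible and let $\varphi:Y\to Y'$ be a birational morphism which is finite on $Z$. We claim that
\begin{equation}\label{mono}
Y'\text{ is admissible},\qquad \mathcal D(Y')=\mathcal D(Y),\qquad V(Y')\subseteq V(Y).
\end{equation}
If $\varphi$ were not an isomorphism at the generic point of $Z$, its fibers over $\varphi(Z)$ would sweep out a divisor of $Y$, hence of $X$. By Lemma \ref{model}(1), the general fiber of $W\to Y'$ over $\varphi(Z)$ would contain a $(-1)$-curve other than $f$. This contradicts Lemma \ref{model}(4), and the first two assertions follow. For the third, if $B$ descends at $y'\in Y'$, then $B_Y=\varphi^*B_{Y'}$ over a neighborhood of $y'$, and $B$ descends at all points over $y'$.

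Now choose $Y$ with $\mathcal D(Y)$ maximal under inclusion and, among the varieties with this same set, with $\dim V(Y)$ minimal. Set $V:=V(Y)$ and assume $V\ne0$. Let $L$ be the pull-back to $X'$ of an ample divisor of $Y$, and consider the rational polyhedron
\[
\Pi:=(L+V_{\mathbb R})\cap\operatorname{Eff}(X').
\]
For rational $M\in\Pi$, let $Y_M$ be the $\operatorname{Proj}$ of the section ring of $M$. By the chamber decomposition of \cite{hk}, every rational segment in $\Pi$ splits into finitely many pieces with the following property. The variety $Y_M$ is constant for $M$ in the interior of a piece. For an endpoint $M'$ there is a contraction $\varphi:Y_M\to Y_{M'}$ and, if $M$ is big, the push-forward of $M'$ to $Y_M$ is the pull-back of an ample class.

Call a big $M\in\Pi$ \emph{good} if $Y\dashrightarrow Y_M$ is an isomorphism at all relevant points. In that case $\mathcal D(Y_M)=\mathcal D(Y)$ by maximality. So the relevant points of $Y$ and $Y_M$ correspond, and $V(Y_M)=V$. We show that, for $M$ and $M'$ as above and both big, $M$ is good if and only if $M'$ is.

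Suppose that $M'$ is good. Then $M-M'\in V$ descends at the relevant points of $Y_{M'}$. Over them the ample class $M_{Y_M}$ is therefore a pull-back, so $\varphi$ is an isomorphism there, and $M$ is good.

Suppose that $M$ is good. The class $M'-M\in V$ is $\Q$-Cartier on $Y_M$, hence trivial on $Z$. So $M'$ is ample on $Z$, and $\varphi$ is finite on $Z$. By \eqref{mono} and minimality, $V(Y_{M'})=V$. As before, $\varphi$ is an isomorphism over the relevant points, and $M'$ is good.

Since $L$ is good, so is every big rational class in $\Pi$. The polyhedron $\Pi$ contains no line, so it has a vertex $M_0$, which is not big because $V\ne0$. Replace $Y$ by $Y_M$, with $M$ in the interior of the last piece of the segment from $L$ to $M_0$. We get a contraction of fiber type $Y\to T:=Y_{M_0}$, which is finite on $Z$ by the argument just given.

Let $B\in V$ be trivial on $F$. As $F$ is $\PP^1$ or a weak Del Pezzo surface, $B_W$ is $\Q$-linearly equivalent to a divisor which does not dominate $T$. The class $M_0$ is the sum of an effective class and the pull-back of an ample class of $T$. Hence $M_0\pm\varepsilon B$ are effective for small $\varepsilon>0$. Since $M_0$ is a vertex, $B=0$.
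\end{proof}

\section{Proof of Theorem \ref{main}}

If $n=2$, then $X$ is a Del Pezzo surface with Du Val singularities and $c=\rho_X-1\le8$, so all the statements are clear. We assume that $n\ge3$ and $c\ge d+2$, as otherwise there is nothing to prove.

\begin{proof}[Proof of the bound and of (1)]
Take $Y$ as in Proposition \ref{choice}, and a terminal model $W\to Y$ with $-K_W$ nef over $Y$. Let $f$ be as in Lemma \ref{Z}, and $b$ and $\K_W$ as in Lemma \ref{model}.

Let $y$ be a point of codimension one in $Z$, with fiber $\Phi_y$. Let $d_y$ be as in Theorem \ref{local}, and let $e_y$ be the number of codimension two components of $\Sigma$ whose generic point maps to $y$. Then
\[
\sum_y e_y\le b,\qquad\sum_y d_y\le d-b.
\]
We claim that the space $\{B\in\K_W\mid B_W\cdot f=0\}$ has rank at most $2e_y+3d_y$ on $\Phi_y$.

By Lemma \ref{model}(1), the classes $B_W$, for $B\in\Nu(X)$, are trivial on all but at most $e_y$ of the $K_W$-trivial curves of $\Phi_y$. Let $N$ be the subspace trivial on all of them. If $e_y=d_y=0$, the claim is Theorem \ref{local}(2) with $G=D_W$. In general $N$ has rank at most $2+2d_y$ on $\Phi_y$. The degree on $f$ depends only on the restriction to $\Phi_y$, and is nonzero on $K_W\in N$. So the rank in question is at most $e_y+1+2d_y$. This proves the claim when $e_y+d_y\ge1$.

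Let $\K'\subseteq\K_W$ be the space of classes trivial on $f$ and on every $\Phi_y$. We obtain
\begin{equation}\label{count}
c-\dim\K'\le b+1+2b+3(d-b)=1+3d.
\end{equation}
For $B\in\K'$, the divisor $B_W$ is the pull-back of $B_Y$ over an open set $\Omega$ containing the relevant points. Every complete curve in $Z\cap\Omega$ is the image of a curve in $\Supp D_W$, so $B_Y$ has degree zero on it. Hence $\K'\subseteq V(Y)$.

If $\dim\K'\le1$, then $c\le2+3d$ and we are done. Otherwise we are in the second case of Proposition \ref{choice}, and $F$ is not a curve. Since $Y\to T$ is finite on $Z$, we get $\dim T=n-2$, and $Z$ dominates $T$. So we may assume that $f\subset F$.

The effective classes $f$ and $D_W|_F$ are linearly independent, because $f^2<0<D_W\cdot f$. The space $\K'$ injects into their orthogonal complement in $\Nu(F)$. Thus $\dim\K'\le\rho_F-2$, and \eqref{count} gives
\[
c\le\rho_F-1+3d\le8+3d.\qedhere
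\]
\end{proof}

For (2) we need two lemmas on families of Del Pezzo surfaces.

\begin{lem}\label{duval}
Let $\mathcal X\to\Gamma$ be a contraction of a projective Gorenstein canonical threefold onto a curve, with $A:=-K_{\mathcal X}$ relatively ample. If $\Nu(\mathcal X)$ has rank at least $5$ on the general fiber, then every fiber is a Del Pezzo surface with Du Val singularities.
\end{lem}

\begin{proof}
Suppose that a fiber $\Phi$ is not such a surface. The rank on $\Phi$ is at least $5$. Moreover $A^2\cdot\Phi\le5$, and $H^0(\OO_\Phi)=\mathbb C$ by relative vanishing. Let $S$ be the normalization of a component, and $\mu:\tilde S\to\Phi$ the map from its minimal resolution.

The trace map identifies $\mu_*\omega_{\tilde S}(A)$ with an ideal of $\omega_\Phi(A)=\OO_\Phi$. This ideal is proper: otherwise $\OO_\Phi$ would be an $\OO_S$-module, so that $\Phi=S$, and $\mu_*\omega_{\tilde S}=\omega_S$ would make $S$ Du Val. Hence $H^0(K_{\tilde S}+A)=0$. On a smooth surface, a nef divisor of the form $K+A$ with $A$ nef and big has a section \cite[Theorem 3.1]{kaw00}. So $K_{\tilde S}+A$ is not nef, and $\rho_S\le2$ by Lemma \ref{surf}.

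The fiber $\Phi$ is Cohen--Macaulay, hence connected through curves. So the rank on $\Phi$ is at most $1+\sum_S(\rho_S-1)$, and at least four components have $\rho_S=2$.

Cut $\mathcal X$ by a general very ample divisor which is equivalent to $mA$ over $\Gamma$. On the minimal resolution of this Du Val surface, the curve $C$ coming from $S$ is a component of a reducible fiber, so $C^2<0$. Comparing its geometric and arithmetic genus, we get
\[
m(K_S+mA)\cdot A\le m(m-1)A^2\cdot S+C^2,
\]
and hence $(K_S+A)\cdot A<0$. By Lemma \ref{surf} the four components have degree at least $2$, which contradicts $A^2\cdot\Phi\le5$.
\end{proof}

\begin{lem}\label{rigid}
Let $\mathcal X\to\Gamma$ be a flat projective family of Del Pezzo surfaces with Du Val singularities over a smooth connected projective curve. If $\Nu(\mathcal X)$ has rank at least $5$ on the general fiber, then all fibers are isomorphic and have a finite automorphism group.
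\end{lem}

\begin{proof}
After a finite base change there is a simultaneous minimal resolution $\mathcal S\to\Gamma$ with trivial monodromy, possibly non-projective \cite{art}. Let $k+1$ be the Picard number of its fibers, and $N$ the image of $\Nu(\mathcal X)$ in their cohomology. Let $R$ be the set of roots (integral classes with $\alpha^2=-2$ and $K\cdot\alpha=0$) orthogonal to $N$. It has rank at most $k-4$, and contains every root which is effective on some fiber.

Call a root positive if it is positive on $x+\varepsilon h$, where $x\in N$ is general, $h$ is a general ample class on the general fiber, and $\varepsilon>0$ is small. By transitivity of the Weyl group on chambers, there is a standard basis $l,e_1,\dots,e_k$ in which the simple roots are
\[
\alpha_0=l-e_1-e_2-e_3,\qquad\alpha_i=e_i-e_{i+1}\quad(1\le i<k).
\]
The system $R$ is spanned by the set $I$ of simple roots orthogonal to $x$.

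A $(-2)$-curve whose class is a negative root does not deform to the general fiber, and can be flopped \cite[\S7]{br}. This keeps the fibers and lowers the number of negative effective roots. So we may assume that all effective roots are positive. Then $e_k$ is nonnegative on all $(-2)$-curves, so it is a $(-1)$-curve in every fiber. Contracting it and repeating, we obtain $\mathcal S$ from a $\PP^2$-bundle by blowing up $k$ sections in turn. Let $p_1,\dots,p_k$ be their images in the bundle.

Divide $\{1,\dots,k\}$ into \emph{blocks} by joining $i$ and $i+1$ when $\alpha_i\in I$. There are at least four blocks, and at least five if $\alpha_0\in I$. The root $e_i-e_j$ is in $R$ only if $i$ and $j$ lie in the same block. The root $l-e_i-e_j-e_m$ is in $R$ only if
\begin{equation}\label{blocks}
\alpha_0\in I,\text{ and the blocks of }i,j,m\text{ are, up to order, those of }1,2,3.
\end{equation}
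So points from different blocks never coincide. Three points from distinct blocks can be collinear only if \eqref{blocks} holds.

Choose one index in each of four blocks, avoiding the block of $1$ if $\alpha_0\in I$. The corresponding points form a projective frame in every fiber, and so trivialize the bundle. For any $j$, three of the frame points lie in blocks other than that of $j$. By \eqref{blocks}, the section $p_j$ meets at most one of the three lines joining them. So it maps $\Gamma$ to an affine plane, and is constant.

Suppose that the $j$-th center is the first one which is not constant. It sweeps out an exceptional curve over $p_j$. It never lies on a $(-2)$-curve, so exactly one earlier center, say the $i$-th, lies over $p_j$. The $j$-th center then runs through all directions at $p_j$, in particular those of the three frame points above. This gives effective roots $l-e_i-e_j-e_m$ with $m$ in three different blocks, contradicting \eqref{blocks}.

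Hence $\mathcal S$ is a constant family. The identity component of the automorphism group of a fiber acts on $\PP^2$ fixing the frame, so it is trivial.
\end{proof}

\begin{proof}[Proof of (2)]
Let $d=0$ and $c\ge4$, and let $W\to T$ and $F$ be as above. Now $b=0$, so $\K_W=\K$, and $\Sigma$ has codimension at least three and does not meet $F$. All the $e_y$ and $d_y$ vanish, so a class of $\K$ trivial on $F$ lies in $\K'$, and is therefore zero. Moreover $-K_X$ is positive on $D_W|_F$: otherwise this nonzero divisor would consist of $(-2)$-curves and have square zero, by Lemma \ref{model}(1). Hence $\Nu(X)$ has rank at least $c+1\ge5$ on the image of $F$ in $X$.

We may assume that every prime divisor of $W$ has image of codimension at most one in $T$. To see this, take a birational modification $T'\to T$ which flattens $W\to T$, and let $M$ be the movable divisor on $W$ induced by a very ample system of $T'$. The sections of multiples of $M$ are constant along the general fibers. So the rational contraction defined by $M$ has a target birational to $T$, and it has the required property. We replace $W$ by a terminal model on which this contraction is a morphism and $-K_W$ is relatively nef. The image of $F$ in $X$ does not change.

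Let $\bar W\to T$ be the relative anticanonical model. By \cite{kaw93}, $W$ is Gorenstein outside a set of codimension four. So there is a smooth open set $T^0\subseteq T$, with complement of codimension at least two, over which $\bar W$ is flat and Gorenstein and $\Sigma$ has finite fibers. By Lemma \ref{model}(1), the classes of $\Nu(X)$ descend to the part $\bar W^0$ over $T^0$.

Apply Lemma \ref{duval} over a general complete intersection curve in $T^0$. After removing a further subset of codimension two, all fibers over $T^0$ are Del Pezzo surfaces with Du Val singularities. Any two points of $T^0$ lie on an irreducible complete curve in $T^0$. By Lemma \ref{rigid}, all fibers are isomorphic to one surface $S$, and $\Aut(S)$ is finite. Therefore
\[
\bar W^0\cong(S\times Y^0)/G,
\]
where $Y^0\to T^0$ is a connected \'etale Galois cover with group $G\subseteq\Aut(S)$.

Let $\hat X$ be the normalization of $X$ in the function field of $S\times Y^0$. By Lemma \ref{model}(1) and the choice of $T$, every prime divisor of $X$ is a divisor of $\bar W^0$. So $\hat X\to X$ is \'etale in codimension one, and $\hat X$ is a canonical Fano variety. Every prime divisor of $\hat X$ appears on $S\times Y^0$, and every prime divisor of $S\times Y^0$ has discrepancy zero over $\hat X$. Hence, for sufficiently divisible $m$,
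\[
H^0(\hat X,-mK_{\hat X})=H^0(S,-mK_S)\otimes H^0(Y^0,-mK_{Y^0}).
\]
The embedding of $\hat X$ by this system is thus a Segre product. So $\hat X\cong S\times Y$ equivariantly, where $Y$ is now the closure of the image of $Y^0$ under $|-mK_{Y^0}|$. As a factor of $\hat X$, it is a canonical Fano variety.

Finally $\Nu(X)=\Nu(S)^G\oplus\Nu(Y)^G$. The rank of this space on the image of $F$ is $\rho_{S/G}$, so $c+1\le\rho_{S/G}\le9$.
\end{proof}

\section{Complements}

\begin{proof}[Proof of Theorem \ref{dim3}]
Assume $\rho_X\ge2$, and let $D$ be a prime divisor spanning an extremal ray of $\operatorname{Eff}(X)$.

If a multiple of $D$ moves, then $D$ defines a contraction of fiber type on some terminal model, with general fiber $F$. As at the end of the proof of Proposition \ref{choice}, if $B\in\Nu(X)$ is trivial on $F$, then $D\pm\varepsilon B$ are effective. So $B$ is a multiple of $D$, and $\rho_X\le\rho_F+1\le10$.

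Otherwise, run on $\tilde X$ a Mori program for the strict transform of $D$, with scaling of $-K$. It consists of flops over $X$, at most $d(X)$ flips, and the contraction of $D$ to a point or an irreducible curve. As in \ref{plus}, we get $\dim\N(D,X)\le d(X)+2$. Now apply Theorem \ref{main}.
\end{proof}

The next example shows that the dependence on $d(X)$ in Theorem \ref{main} cannot be better than linear.

\begin{ex}\label{ex1}
Fix $d\ge1$, and set $r=d+1$ and $P=(\PP^1)^d\times\PP^{d+3}$. Let $\mu_r$ act by multiplication on the affine coordinate of each $\PP^1$, and on the homogeneous coordinates $y_0,y_1$ of $\PP^{d+3}$. The subvariety $C=\{0\}\times\{y_0=y_1=0\}$ has codimension $d+2$. It is fixed, with all normal weights equal to $1$. Let $P'$ be the blow-up of $P$ along $C$, with exceptional divisor $E$, and let $q:P'\to X:=P'/\mu_r$ be the quotient map.

The variety $X$ is toric and $\Q$-factorial, with $\rho_X=d+2$. Omitting pull-backs from $P$, we have
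\[
q^*(-K_X)=-K_{P'}+dE=-K_P-E.
\]
This is ample, because $C$ is cut out by sections of $H=\OO(1,\dots,1)$ and $-K_P-H$ is ample. So $X$ is Fano. Since $\rho_E=2$, the divisor $D=q(E)$ satisfies $\codim\N(D,X)\ge d$.

The singularities of $X$ come from the other fixed components. Each has $s$ normal weights $1$ and $t$ normal weights $-1$, where
\[
(s,t)=(d+2-j,\,j),\ 1\le j\le d,\qquad\text{or}\qquad(s,t)=(d-j,\,d+2+j),\ 0\le j\le d.
\]
The exceptional valuations of discrepancy less than one are toric. They correspond to the group elements whose age $(sk+t(r-k))/r$, with $0<k<r$, is less than two, and the discrepancy is the age minus one. The age is at least two if $s,t\ge2$, and also for $(s,t)=(1,2r-1)$ and $(0,2r)$. There remain the $d$ components with $(s,t)=(r,1)$. On each of them only $k=1$ contributes, with age $2-1/r$.

Hence $X$ is terminal, $d(X)=d$, and the smallest discrepancy of an exceptional divisor is $d/(d+1)$. In particular, for $d\ge9$ the bound of Theorem \ref{old} fails for $X$, which satisfies all its hypotheses except that of being Gorenstein.
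\end{ex}

Finally, there is no such bound for divisors which are not $\Q$-Cartier.

\begin{ex}\label{ex2}
Let $n\ge3$, and let $X\subset\PP^n\times(\PP^1)^{n-1}$ be defined by $u_jx_j=v_jx_0$ for $1\le j\le n-1$, where $(u_j:v_j)$ are the coordinates of the $j$-th line. Locally $X$ is the product of an affine space and a variety $\{u_1x_1=\dots=u_kx_k\}$. So it is a normal toric complete intersection, hence Gorenstein and canonical, and $d(X)=0$. By adjunction $-K_X=\OO(2,1,\dots,1)$, so $X$ is Fano.

The prime divisor $D=\{x_0=u_1=\dots=u_{n-1}=0\}$ is isomorphic to $\PP^{n-1}$. Restricting the $n$ hyperplane classes to $D$ and to the fiber $(\PP^1)^{n-1}$ over $(0:\dots:0:1)$ shows that $\rho_X\ge n$. Therefore $\rho_X-\rho_D\ge n-1$.
\end{ex}

\end{document}
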